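\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hess}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Varieties with and without affine pavings]{Hessenberg and Lusztig varieties with and without affine pavings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hessenberg varieties are cut out of a flag variety by linear conditions on an element of the Lie algebra. Lusztig varieties are cut out by Schubert conditions on an element of the group.

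I show that Hessenberg varieties are not always paved by affine spaces. In characteristic two there are semisimple counterexamples in every type whose Dynkin diagram contains $B_3$ or $D_4$. In simply laced types they exist exactly when the centralizer is not a Levi subgroup. Over $\C$, a Schubert variety is smooth if and only if its regular semisimple Lusztig variety has no odd integral cohomology. For a smooth Schubert variety, outside types $E_7$ and $E_8$, I pave the Lusztig variety of every element whose semisimple part has a Levi centralizer. This covers all elements of $GL_n$, and the hypothesis is sharp in type $D_n$.
\end{abstract}

\maketitle

\section{Introduction}

A paving by affine spaces reduces the homology of a variety to a count of cells. This paper concerns the limits of that method for Hessenberg varieties and for their counterparts in the group.

Let $G$ be a connected reductive group with Borel subgroup $B$. A Hessenberg space is a $B$-stable subspace $H\subseteq\g$ containing $\mathfrak b$. For $X\in\g$, $g\in G$ and $w$ in the Weyl group, put
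\begin{align*}
\Hess(X,H)&=\{xB:\Ad x^{-1}(X)\in H\},\\
Y_w(g)&=\{xB:x^{-1}gx\in\overline{BwB}\}.
\end{align*}
The first is the Hessenberg variety of De Mari, Procesi and Shayman \cite{MPS}. The second, the Lusztig variety, comes from the construction of character sheaves \cite{L}. For $GL_n$ every Hessenberg variety is a Lusztig variety whose Schubert variety $X_w=\overline{BwB}/B$ is smooth; see \cite{AN}.

De Concini, Lusztig and Procesi paved the complex Springer fibers of classical groups \cite{CLP}. Tymoczko paved all Hessenberg varieties in type $A$, and the semisimple and regular nilpotent ones in the other classical types \cite{T1,T2}. Precup treated, in all types, elements whose nilpotent part is regular in a Levi subalgebra \cite{P}. Fresse treated arbitrary nilpotent elements in classical types \cite{Fr}. Xue paved the related Hessenberg ideal fibers outside types $E_7$ and $E_8$ \cite{X}. These results are over $\C$, although \cite{T1} remarks that its semisimple results extend to other algebraically closed fields. The first theorem shows that characteristic two has to be excluded.

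\begin{thmnonumber}
Let the ground field be algebraically closed of characteristic two.
\begin{enumerate}
\item If $G$ is simple of type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$, then some semisimple Hessenberg variety of $G$ has no paving by affines.
\item If $G$ is simply laced and $S$ is semisimple, then $\Hess(S,H)$ is paved by affines for every $H$ if and only if $Z_G(S)^\circ$ is a Levi subgroup.
\end{enumerate}
\end{thmnonumber}

The theorem excludes all pavings, whether or not they come from a Bruhat decomposition. Over $\C$ the same obstruction appears among Lusztig varieties, together with a second one caused by the singularities of $X_w$.

\begin{thmnonumber}
Let the ground field be $\C$.
\begin{enumerate}
\item Let $s$ be regular semisimple. Then $Y_w(s)$ is paved by affines if and only if $H^{\mathrm{odd}}(Y_w(s);\Z)=0$, if and only if $X_w$ is smooth.
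\item Let $X_w$ be smooth and let $g$ have semisimple part $s$. If $Z_G(s)^\circ$ is a Levi subgroup with no factor of type $E_7$ or $E_8$, then $Y_w(g)$ is paved by affines and has the Betti numbers of a Hessenberg variety.
\item In each type listed in the previous theorem, there are a smooth $X_w$ and a semisimple $s$ such that $Y_w(s)$ has no paving by affines. In type $D_n$ such a $w$ exists whenever $Z_G(s)^\circ$ is not a Levi subgroup.
\end{enumerate}
\end{thmnonumber}

Thus for $GL_n$ the varieties $Y_w(g)$ are paved for all $g$ exactly when $w$ avoids $3412$ and $4231$. The closest earlier work that I know is that of Abreu and Nigro \cite{AN} and of Brosnan, Hong and Lee \cite{BHL}. The latter degenerate smooth regular semisimple Lusztig varieties to Hessenberg varieties.

These results fall short of a complete classification. They do not decide the paving question for general non-Levi centralizers in types $C_n$ and $G_2$, or for Springer fibers in characteristic two. Nor do they settle Haiman's conjecture on the intersection cohomology of singular Lusztig varieties \cite{H,AN}.

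One small variety lies behind all the counterexamples with $X_w$ smooth. Split a seven-dimensional quadratic space as $V^+\perp V^-$, with summands of dimensions three and four, and let $S$ be the projection onto $V^-$. Consider the isotropic flags $V_1\subset V_2$ with
\[ SV_1\subseteq V_2. \]
In characteristic two $S$ lies in $\mathfrak{so}_7$, and this is a Hessenberg condition. In other characteristics $1-2S$ lies in $SO_7$, and it is a Lusztig condition. The variety has three components. Each is paved, but they are glued in a way that creates $2$-torsion in the Chow group.

Section \ref{basic} sets up the obstruction, solves the equations of $Y_w(g)$ on the orbits of a parabolic subgroup, and analyzes this example. Section \ref{main} proves the main theorems and ends with a combinatorial description of the Betti numbers in type $A$.

\section{Definitions and Basic Properties}\label{basic}

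The ground field is algebraically closed. Varieties are reduced but may be reducible. Fix a maximal torus $T\subseteq B$, with Lie algebra $\mathfrak t$, roots $\Phi$, simple roots $\Delta$ and Weyl group $W$. The unipotent radicals of $B$ and of its opposite are $U$ and $U^-$, with Lie algebras $\n$ and $\n^-$. The standard parabolic subgroup attached to $J\subseteq\Delta$ is $P_J$, with Lie algebra $\mathfrak p_J$.

The letter $z$ stands for either an element $S\in\mathfrak t$ or an element $s\in T$. Write $\Phi_z$ for the set of roots with $\alpha(S)=0$, respectively $\alpha(s)=1$. It is the root system of the reductive group $M=Z_G(z)^\circ$. The group $M$ is a Levi subgroup exactly when $\Phi_z=\Phi\cap\Q\Phi_z$.

Passing to the adjoint group does not change $G/B$, $U$ or $\n$. Since $\Ad u^{-1}(S)-S\in\n$ for $u\in U$, it does not change $\Hess(S,H)$ either. So $\Hess(S,H)$, and likewise $Y_w(s)$, depends on $z$ only through the values of the roots.

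\subsection{Pavings and Chow Groups}

A variety is \emph{paved} if it is a disjoint union of finitely many locally closed cells $C_1,C_2,\ldots$, each isomorphic to an affine space, such that every $C_1\cup\cdots\cup C_i$ is closed. The empty variety is paved. We recognize affine spaces by two standard lemmas.

\begin{lemma}\label{linear}
Let $A(c)y=b(c)$ be a linear system depending polynomially on a point $c$ of an affine space. If $A(c)$ is surjective for every $c$, then the variety of solutions $(c,y)$ is an affine space.
\end{lemma}

\begin{proof}
The matrix $A$ defines a split surjection of free modules. Hence the system has a polynomial solution, and the kernel of $A$ is projective. The kernel is free by the Quillen--Suslin theorem.
\end{proof}

\begin{lemma}\label{graded}
Let $f:X\to X'$ be a graded morphism of affine varieties with positively graded coordinate rings, and denote both vertices by $0$. If $f^{-1}(0)=\{0\}$ then $f$ is finite. If $df_0$ is injective then $f$ is a closed embedding.
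\end{lemma}

\begin{proof}
Both claims follow from the graded Nakayama lemma.
\end{proof}

The Chow group $\CH_j(X)$ of a paved variety is free on the closures of its $j$-dimensional cells. Indeed, these classes generate \cite[Example 1.9.1]{F}, and their images form a basis of $\ell$-adic Borel--Moore homology in degree $2j$.

\begin{definition}
A variety $Y$ is \emph{obstructed} if $Y=A\cup A'$, where $A$ and $A'$ are unions of irreducible components, the varieties $A$, $A'$ and $A\cap A'$ are paved, and the pushforward
\[ \partial:\CH_*(A\cap A')/2\longrightarrow\CH_*(A)/2\oplus\CH_*(A')/2 \]
is not injective.
\end{definition}

\begin{lemma}\label{obstruction}
An obstructed variety is not paved.
\end{lemma}

\begin{proof}
Suppose $Y$ is paved, and let $c_j$ count cells of dimension $j$. Spread out the four pavings over a finitely generated ring and count points over finite fields. This gives
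\[ c_j(Y)=c_j(A)+c_j(A')-c_j(A\cap A'). \]
By \cite[Example 1.8.1]{F}, the cokernel of $\partial$ in degree $j$ is $\CH_j(Y)/2$, which has dimension $c_j(Y)$. Comparing dimensions shows that $\partial$ is injective, a contradiction.
\end{proof}

\subsection{The Equations on a Parabolic Orbit}\label{orbit}

In this subsection the field is $\C$ and $X_w$ is smooth. The tangent space $H_w$ of $\overline{BwB}$ at the identity is then a Hessenberg space. The method follows \cite{CLP}, \cite{T1} and \cite{P}. The additional point is that the nonlinear terms in the equations of $X_w$ never involve the unknown being solved for.

Let $g=su$ be a Jordan decomposition with $s\in T$, and assume that $M=Z_G(s)^\circ$ is a Levi subgroup. Put $N=\log u\in\m$. After conjugating by $M$, an $\mathfrak{sl}_2$-triple for $N$ in $\m$ gives a cocharacter $\lambda$ of $T$ for which $N$ has weight two. If $N=0$ take $\lambda=0$.

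Choose a cocharacter $\zeta$ of $T$ orthogonal to exactly the roots in $\Phi_s$, and put $S=d\zeta(1)$. Grade $\g$ by
\[ \deg\alpha=\langle\alpha,\lambda+c\zeta\rangle, \]
with $c$ so large that $\deg\alpha$ has the sign of $\langle\alpha,\zeta\rangle$ for all $\alpha\notin\Phi_s$. Let $P=KU_P$ be the parabolic subgroup with $\Lie K=\g_0=\m_0$ and $\Lie U_P=\g_{>0}$. The element $s$ is central in $K$.

Fix $\pi\in W$. Let $B_\pi$, $\n^-_\pi$, $H_\pi$ and $Z_\pi$ be the conjugates by $\pi$ of $B$, $\n^-$, $H_w$ and $\overline{BwB}$. Call a root $\alpha$ \emph{forbidden} if $\deg\alpha>0$ and $\g_\alpha\not\subseteq H_\pi$. Write $v_\alpha$ for the root coordinates of a vector $v$.

\begin{lemma}\label{equations}
For $v\in\g_{>0}$, the condition $\exp v\in Z_\pi$ is equivalent to a system of equations $\phi_\alpha(v)=0$, one for each forbidden root. Here $\phi_\alpha-v_\alpha$ is a linear combination of monomials $v_{\beta_1}\cdots v_{\beta_r}$ with $r\geq2$ and $\beta_1+\cdots+\beta_r=\alpha$.
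\end{lemma}

\begin{proof}
The variety $\{\xi\in\n_\pi^-:\exp\xi\in Z_\pi\}$ is smooth and $T$-stable, with tangent space $\n_\pi^-\cap H_\pi$ at $0$. By Lemma \ref{graded} it projects isomorphically onto this tangent space. So it is defined by equations $\xi_\alpha=f_\alpha(\xi)$, one for each root with $\g_\alpha\not\subseteq H_\pi$. Each $f_\alpha$ has the same $T$-weight as $\xi_\alpha$ and has no linear term.

For $v\in\g_{>0}$ there is a unique $\xi\in\n^-_\pi$ with $\exp v\in(\exp\xi)B_\pi$. The map $v\mapsto\xi$ is polynomial and $T$-equivariant, and its differential at $0$ is the coordinate projection. Substitute it into the equations. Those with $\deg\alpha\leq0$ vanish identically, because such an $\alpha$ is not a sum of roots of positive degree. The others have the stated form.
\end{proof}

The orbit $\mathcal O=P\pi B/B$ fibers over $K/B_K$, where $B_K=K\cap B_\pi$. Put $\mathfrak a=\g_{>0}\cap\n^-_\pi$. The fiber over $kB_K$ is parametrized isomorphically by $\eta\mapsto k(\exp\eta)\pi B$ for $\eta\in\mathfrak a$. Define
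\[ D_\pi=\{kB_K:\Ad k^{-1}(N)\in H_\pi\} \]
and
\[ r_\pi=\dim\mathfrak a-\#\{\text{forbidden }\alpha:\ \alpha\notin\Phi_s\text{ or }\deg\alpha\geq3\}. \]

\begin{proposition}\label{tower}
Let $Y$ be either $Y_w(g)$ or $\Hess(S+N,H_w)$. Then $Y\cap\mathcal O$ maps into $D_\pi$. If $C\subseteq D_\pi$ is locally closed and isomorphic to an affine space, then its preimage in $Y\cap\mathcal O$ is an affine space of dimension $\dim C+r_\pi$.
\end{proposition}

\begin{proof}
Consider $Y_w(g)$ first. Put $N'=\Ad k^{-1}(N)\in\m_2$. Since $Z_\pi$ is stable under left multiplication by $T$, the point $k(\exp\eta)\pi B$ lies in $Y$ exactly when $\exp v\in Z_\pi$, where
\[ \exp v=\exp(-\Ad s^{-1}(\eta))\exp(N')\exp(\eta). \]
We solve the equations of Lemma \ref{equations} in two groups.

Suppose $\alpha\in\Phi_s$. Every root of positive degree pairs nonnegatively with $\zeta$, so $\phi_\alpha$ involves only the component $v_\m$ of $v$ in $\m$. For the same reason the projection $\g_{>0}\to\m_{>0}$ is a Lie homomorphism. Hence
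\[ v_\m=e^{-\ad\eta_\m}N'. \]
The components of $v_\m$ in degrees one and two are $0$ and $N'$. So the equations of degree one are vacuous, and those of degree two say that $kB_K\in D_\pi$. This proves the first claim.

Torsors under the connected solvable group $B_K$ are trivial over an affine space. We may therefore choose $k$ as a regular function on $C$. For $i\geq1$, the equations of degree $i+2$ with $\alpha\in\Phi_s$ have the form
\[ [N',\eta_{\m,i}]\equiv F_i(N',\eta_{\m,1},\ldots,\eta_{\m,i-1})\pmod{\m_{i+2}\cap H_\pi} \]
for a polynomial map $F_i$. The map $\ad N':\m_i\to\m_{i+2}$ is onto by the representation theory of $\mathfrak{sl}_2$. It sends $\m_i\cap\Lie B_\pi$ into $H_\pi$, because $N'\in H_\pi$. It therefore induces a surjection
\[ \m_i\cap\mathfrak a\longrightarrow\m_{i+2}/(\m_{i+2}\cap H_\pi). \]
Applying Lemma \ref{linear} for $i=1,2,\ldots$ shows that the solutions of the first group of equations form an affine space.

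Now suppose $\alpha\notin\Phi_s$ is forbidden. Then $\eta_\alpha$ is a coordinate on $\mathfrak a$. The Baker--Campbell--Hausdorff formula gives
\[ \phi_\alpha(v)=(1-\alpha(s)^{-1})\eta_\alpha+F_\alpha, \]
where $F_\alpha$ is a polynomial in $N'$ and in coordinates of $\eta$ of smaller degree. These equations determine the corresponding $\eta_\alpha$ one after another. Counting equations gives the dimension.

For $\Hess(S+N,H_w)$ take $v=e^{-\ad\eta}(S+N')-S$ and $\phi_\alpha=v_\alpha$. The formula for $v_\m$ is unchanged, and $1-\alpha(s)^{-1}$ is replaced by $\alpha(S)\neq0$.
\end{proof}

To pave $D_\pi$ we quote the main paving theorem of \cite{X}. For classical groups see also \cite{Fr}.

\begin{theorem}[Xue]\label{ideal}
Let $M$ be a connected complex reductive group with no factor of type $E_7$ or $E_8$. Let $B'$ be a Borel subgroup, and let $I$ be a $B'$-stable subspace of the nilradical of $\Lie B'$. For every nilpotent $N\in\m$, the variety $\{mB':\Ad m^{-1}(N)\in I\}$ is paved.
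\end{theorem}

\begin{corollary}\label{base}
The variety $D_\pi$ is paved if $M$ has no factor of type $E_7$ or $E_8$, or if $N$ is zero or regular in $\m$.
\end{corollary}

\begin{proof}
If $N=0$ then $D_\pi=K/B_K$. If $N$ is regular then $K=T$, and $D_\pi$ has at most one point.

In the remaining case take $B'=B_K(U_P\cap M)$ and $I=(\m_2\cap H_\pi)\oplus\m_{>2}$. The group $P\cap M$ contains $Z_M(N)$, and its orbit through $N$ is dense in $\m_{\geq2}$ \cite[Chapters 3 and 4]{CM}. By a dimension count, any $M$-conjugate of $N$ in $\m_{\geq2}$ also has a dense orbit, and so lies in the same one. Thus $\Ad m^{-1}(N)\in I$ forces $m\in P\cap M$. Under the identification $(P\cap M)/B'=K/B_K$, the variety in Theorem \ref{ideal} is $D_\pi$.
\end{proof}

\subsection{A Variety of Isotropic Flags}\label{example}

The characteristic is again arbitrary. Let $V^-$ have basis $e_{\pm1},e_{\pm2}$ and quadratic form $x_1x_{-1}+x_2x_{-2}$. Let $V^+$ carry either the form $x_3x_{-3}+x_0^2$ or the form $x_3x_{-3}+x_4x_{-4}$. Put $V=V^+\perp V^-$, so that $\dim V$ is $7$ or $8$. A subspace is \emph{isotropic} if the quadratic form vanishes on it.

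Let $S$ be the projection of $V$ onto $V^-$. Let $Y'$ be the variety of isotropic flags $V_1\subset V_2$, with $\dim V_i=i$, such that $SV_1\subseteq V_2$.

\begin{proposition}\label{small}
The variety $Y'$ is obstructed.
\end{proposition}

\begin{proof}
Let $Q^\pm\subset\mathbb P(V^\pm)$ be the two smooth quadrics, and put $R=Q^+\times Q^-$. If $V_1$ is spanned by $v^++v^-$ with both terms nonzero, then $V_2=\langle v^+,v^-\rangle$. So $Y'$ has the three components
\begin{align*}
Y_\pm&=\{V_1\subseteq V^\pm\},\\
Y_0&=\{V_2=\ell^+\oplus\ell^-\text{ for some }(\ell^+,\ell^-)\in R\}.
\end{align*}
The variety $Y_0$ is the projective bundle $p:\mathbb P(\ell^+\oplus\ell^-)\to R$. The variety $Y_\pm$ is a bundle over $Q^\pm$, whose fiber is the smooth quadric of $V_1^\perp/V_1$. This bundle is homogeneous under $SO(V^\pm)$, and so is trivial over each Schubert cell. Hence all three components are paved.

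The components $Y_+$ and $Y_-$ are disjoint. They meet $Y_0$ in the sections $j_\pm:R\to Y_0$ given by $V_1=\ell^\pm$. Take $A=Y_0$ and $A'=Y_+\sqcup Y_-$, so that $A\cap A'=R\sqcup R$.

Assume first that $\dim V=7$, so that $C=Q^+$ is a conic. The lines
\[ L_1=\mathbb P\langle e_1,e_2\rangle,\qquad L_2=\mathbb P\langle e_1,e_{-2}\rangle \]
are the two Schubert lines of $Q^-$. They are exchanged by the isometry $\sigma$ that swaps $e_2$ with $e_{-2}$ and fixes the other basis vectors. Put
\[ \Sigma=[C\times L_1]-[C\times L_2]\in\CH_2(R). \]
This class is nonzero modulo $2$. We show that $\partial(\Sigma,-\Sigma)$ vanishes modulo $2$, one component at a time.

\emph{In $Y_0$.} The divisors $j_+(R)$ and $j_-(R)$ are the zero loci of the maps $V_1\to\ell^-$ and $V_1\to\ell^+$. Therefore
\[ j_{+*}\Sigma-j_{-*}\Sigma=p^*\bigl((c_1(\ell^-)-c_1(\ell^+))\cdot\Sigma\bigr). \]
Here $c_1(\ell^-)\cdot\Sigma=0$, since $L_1$ and $L_2$ have the same degree. The class $c_1(\ell^+)$ is divisible by $2$, since $C$ is a conic.

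For the other two components we use the following observation. Let $E\to\mathbb P^1$ be a bundle of smooth quadric threefolds that is trivial over $\mathbb A^1$. Then $\CH_2(E)$ has a basis $a,b$, where $a$ is the closure of the product of $\mathbb A^1$ with a line, and $b$ is a hyperplane section of the fiber at infinity. A surface that meets the general fiber in a curve of degree $d$ has class $da+cb$ for some integer $c$.

\emph{In $Y_+$.} Take $E=Y_+\to C$. Both surfaces $C\times L_i$ meet the fibers in lines, so the image of $\Sigma$ is a multiple of $b$. But $\sigma$ fixes $b$ and negates $\Sigma$. So the image is zero.

\emph{In $Y_-$.} Take for $E$ the restriction of $Y_-$ to $L_1$, with $\langle e_1\rangle$ as the point at infinity. The surface $C\times L_1$ meets the fibers in conics, so it has class $2a+cb$. The isometry $\sigma$ preserves the fiber over $\langle e_1\rangle$ and fixes $b$. Hence the image of $\Sigma$ in $\CH_2(Y_-)$ is $2(a-\sigma a)$.

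Finally let $\dim V=8$. The span of $e_3$, $e_{-3}$, $e_4+e_{-4}$ and $V^-$ is a copy of the seven-dimensional space. Its varieties $R$, $Y_0$ and $Y_\pm$ embed compatibly in those of $V$. So the pushforward of $(\Sigma,-\Sigma)$ still lies in the kernel of $\partial$. It is nonzero modulo $2$, because the class of the conic in $Q^+\cong\mathbb P^1\times\mathbb P^1$ is the sum of the two rulings.
\end{proof}

When $\dim V=7$ the torsion can be exhibited directly. With integer coefficients $\partial(\Sigma,-\Sigma)=2\tau$ for some $\tau$, so the image of $\tau$ in $\CH_2(Y')$ is killed by $2$. Pair the $Y_-$-component of a class with $[L_2]\cdot c_1(V_2/V_1)$, where $[L_2]$ is pulled back from $Q^-$. The result is even on the image of $\partial$ and is $\pm1$ on $\tau$. So the image of $\tau$ has order exactly two.

\section{The Main Theorems}\label{main}

The first two subsections carry the example of Section \ref{example} into other groups. The next two treat Lusztig varieties of smooth and of singular Schubert varieties. The last specializes to $GL_n$.

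\subsection{Varieties with No Paving}

Suppose $J\subseteq\Delta$ has type $B_3$ or $D_4$. Let $\alpha_2$ be the node of $J$ adjacent to all the others, and let $\alpha_1$ be a long end node. Put $J'=J\setminus\{\alpha_1\}$, and define $w_J$ and $H_J$ by
\[ \overline{Bw_JB}=P_{\{\alpha_1\}}P_{J'},\qquad H_J=\mathfrak p_{J'}\oplus\g_{-\alpha_1}. \]
The first of these is the preimage in $G$ of a projective line in $G/P_{J'}$. So $X_{w_J}$ is smooth. The tangent space of $\overline{Bw_JB}$ at the identity is $H_J$, which is therefore a Hessenberg space.

\begin{theorem}\label{none}
Suppose $J\setminus\Phi_z=\{\alpha_2\}$.
\begin{enumerate}
\item If the characteristic is two and $z=S$, then $\Hess(S,H_J)$ is not paved.
\item If the characteristic is not two, $z=s$, and $\alpha_2(s)=-1$, then $Y_{w_J}(s)$ is not paved.
\end{enumerate}
In particular this applies to $S=d\alpha_1^\vee(1)$ and to $s=\alpha_1^\vee(-1)$ in every simple group of type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$.
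\end{theorem}

\begin{proof}
Write $Y$ for the variety in question, and suppose first that $J=\Delta$. Only the values of the roots on $z$ matter, and $S$ may be rescaled. So we may take $G=SO(V)$ as in Section \ref{example}, with $B$ fixing the flag $\langle e_1\rangle\subset\langle e_1,e_2\rangle$. We may also take $z=d\mu(1)$ in case (1) and $z=\mu(-1)$ in case (2). Here $\mu(t)$ acts by $t$ on $e_1$ and $e_2$, by $t^{-1}$ on $e_{-1}$ and $e_{-2}$, and trivially on $V^+$.

Thus $z$ is the projection onto $V^-$ in case (1), and is the identity minus twice that projection in case (2). Both $H_J$ and $\overline{Bw_JB}$ consist of the elements that send $e_1$ into $\langle e_1,e_2\rangle$. So $Y$ is the preimage of $Y'$ in $G/B$.

The map $Y\to Y'$ is a composite of one or two projectivized rank two vector bundles. Pullback along it preserves pavings, is injective on Chow groups modulo $2$, and commutes with $\partial$. By Proposition \ref{small}, $Y$ is obstructed.

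Now let $J$ be arbitrary. The image of $Y$ in $G/P_J$ lies in the fixed scheme of $s$, or in the zero scheme of the vector field $S$. The group $M$ acts on this scheme, and the tangent space of the scheme at the base point is $\m/(\m\cap\mathfrak p_J)$. That is also the tangent space of the closed orbit $M/P_M$, where $P_M=M\cap P_J$. So this orbit is a connected component of the scheme. Its preimage $M\times^{P_M}Y_J$ is therefore open and closed in $Y$, where $Y_J$ is the fiber of $Y$ over the base point.

The fiber $Y_J$ is the variety already treated, for the Levi factor of $P_J$. Let $Y_J=A\cup A'$ exhibit its obstruction. The connected group $P_M$ preserves $A$ and $A'$. For $F$ equal to $A$, $A'$ or $A\cap A'$, the bundle $M\times^{P_M}F$ is trivial over each Schubert cell of $M/P_M$. So it has a paving in which the base fiber $F$ is a closed union of cells. In particular $\CH_*(F)/2$ injects into $\CH_*(M\times^{P_M}F)/2$.

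A nonzero element of the kernel of $\partial$ therefore pushes forward to a nonzero element of the new kernel, and $M\times^{P_M}Y_J$ is obstructed. Cells are connected, so a paving of $Y$ would restrict to a paving of this open and closed subset. Lemma \ref{obstruction} rules that out.
\end{proof}

\subsection{Semisimple Hessenberg Varieties in Characteristic Two}

\begin{lemma}\label{roots}
Suppose $M$ is not a Levi subgroup. Assume either that $z=S$, the characteristic is two, and $\Phi$ is simply laced, or that $z=s$ and $\Phi$ has type $D_n$. Then a $W$-conjugate of $z$ satisfies the hypotheses of Theorem \ref{none}, with $J$ of type $D_4$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a base of $\Phi_z$, and choose a root $\beta\in\Q\Phi_z\setminus\Phi_z$. Applying the Weyl group of $\Phi_z$, we may assume that $(\beta,\gamma)\leq0$ for all $\gamma\in\Pi$. The connected component of $\beta$ in the diagram of $\Pi\cup\{\beta\}$ is linearly dependent, so it is a simply laced affine Dynkin diagram. Its marks give a relation
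\[ m\beta+\sum_\gamma m_\gamma\gamma=0. \]
The mark $m$ is even. In the first case this follows from $m\beta(S)=0$ and $\beta(S)\neq0$. In the second case $\beta(s)^m=1$ forces $m>1$, and the marks are at most $2$ because $D_n$ has no subsystem of type $E$.

The diagram is therefore $\widetilde D_r$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. In each of these exactly four nodes have odd marks, and no two of them are adjacent. Call them $\gamma_1,\ldots,\gamma_4\in\Pi$. By the relation,
\[ \alpha_2=-\tfrac12(\gamma_1+\gamma_2+\gamma_3+\gamma_4) \]
lies in the root lattice. It has the length of a root, so it is a root. It is not an integral combination of $\Pi$, so it is not in $\Phi_z$. In the second case $\alpha_2(s)^2=1$, so $\alpha_2(s)=-1\neq1$.

The roots in the span of the $\gamma_i$ form a system of type $D_4$ with base $\{\gamma_1,\gamma_2,\gamma_3,\alpha_2\}$. This base extends to a base of $\Phi$, which $W$ carries to $\Delta$.
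\end{proof}

\begin{theorem}\label{chartwo}
Let $G$ be simply laced in characteristic two, and let $S\in\mathfrak t$. Then $\Hess(S,H)$ is paved for every Hessenberg space $H$ if and only if $Z_G(S)^\circ$ is a Levi subgroup.
\end{theorem}

\begin{proof}
Lemma \ref{roots} and Theorem \ref{none} show that the condition is necessary. Sufficiency is proved as over $\C$ \cite{T1,P}, and we recall the argument.

After conjugating $S$, the group $M$ is the Levi factor of a standard parabolic subgroup $P_I$. The Schubert cell of $\pi$ is parametrized by $U\cap\pi U^-\pi^{-1}=U'U''$, where $U'$ lies in $M$ and $U''$ lies in the unipotent radical of $P_I$. For $u''\in U''$, let $f(u'')$ be the component of $\Ad(u'')^{-1}(S)$ in $\Lie U''$. All other components lie in $\Ad\pi(\mathfrak b)$. So $u'u''\pi B$ lies in $\Hess(S,H)$ exactly when $f(u'')\in\Ad\pi(H)$.

The map $f:U''\to\Lie U''$ is $T$-equivariant, and its differential $\ad S$ is invertible. By Lemma \ref{graded} it is an isomorphism. Hence the cell meets $\Hess(S,H)$ in the affine space $U'\times(\Lie U''\cap\Ad\pi(H))$.
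\end{proof}

\subsection{Lusztig Varieties of Smooth Schubert Varieties}

From here on the field is $\C$.

\begin{theorem}\label{paving}
Let $X_w$ be smooth, and let $g=su$ be such that $M=Z_G(s)^\circ$ is a Levi subgroup. Assume that $M$ has no factor of type $E_7$ or $E_8$, or that $u$ is trivial or regular in $M$. Define $S$ and $N$ as in Section \ref{orbit}. Then $Y_w(g)$ and $\Hess(S+N,H_w)$ are both paved, with the same number of cells in each dimension.
\end{theorem}

\begin{proof}
Order the finitely many $P$-orbits on $G/B$ by dimension. For each orbit, pave $D_\pi$ by Corollary \ref{base} and take the preimages of its cells in order. By Proposition \ref{tower} these are affine spaces, of the same dimensions for both varieties. Every initial union of them is closed.
\end{proof}

\begin{corollary}
Let $G$ have type $D_n$ and let $s$ be semisimple. The following are equivalent.
\begin{enumerate}
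\item $Z_G(s)^\circ$ is a Levi subgroup.
\item $Y_w(g)$ is paved for all smooth $X_w$ and all $g$ with semisimple part $s$.
\item $Y_w(s)$ is paved for all smooth $X_w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{paving}, Lemma \ref{roots} and Theorem \ref{none}.
\end{proof}

\subsection{Lusztig Varieties of Singular Schubert Varieties}

Schubert varieties are paved however singular they are. Lusztig varieties behave differently, because the worst singularity of $X_w$ is repeated at every torus-fixed point. The local tools below, invariant curves and equivariant multiplicities, are those of Carrell and Peterson \cite{C}, Kumar \cite{K} and Brion \cite{B}.

\begin{theorem}\label{converse}
Let $s\in T$ be regular. The following are equivalent.
\begin{enumerate}
\item $X_w$ is smooth.
\item $Y_w(s)$ is paved.
\item $H^{\mathrm{odd}}(Y_w(s);\Z)=0$.
\end{enumerate}
\end{theorem}

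\begin{proof}
Theorem \ref{paving} shows that (1) implies (2), and (2) implies (3) for any projective variety. Assume (3), and write $Y=Y_w(s)$ and $\ell=\ell(w)$. We may take $G$ adjoint, so that every root is primitive in the character lattice of $T$.

\emph{Local structure.} Identify $U^-$ with $\n^-$ by the exponential, and put $\Gamma=U^-\cap\overline{BwB}$. This is an open neighborhood of the base point in $X_w$. For $\pi\in W$ put $t=\pi^{-1}s\pi$. By Lemma \ref{graded}, the map $u\mapsto t^{-1}u^{-1}tu$ is a $T$-equivariant automorphism of $U^-$. It identifies the open subset $Y\cap\pi U^-B/B$ of $Y$ with $\Gamma$, the action of $T$ being twisted by $\pi$. Thus $Y$ has pure dimension $\ell$, and its fixed points are all the points $\pi B$.

Let $E$ be the set of negative roots with $\g_\alpha\subseteq\Gamma$. Put $d=|E|$ and $e=\prod_{\alpha\in E}\alpha$. The $T$-stable curves of $Y$ through $\pi B$ are those joining it to $\pi s_\alpha B$ for $\alpha\in E$.

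The coordinate projection
\[ \rho:\Gamma\longrightarrow\bigoplus_{\alpha\in E}\g_\alpha \]
is finite. Otherwise $\rho^{-1}(0)\neq\{0\}$ by Lemma \ref{graded}. Borel's fixed point theorem, applied to the weighted projectivization of $\rho^{-1}(0)$, then gives a $T$-stable curve in $\rho^{-1}(0)$. Distinct negative roots are not proportional, so this curve is a root space, contrary to the definition of $E$. In particular $d\geq\ell$.

\emph{The equality $d=\ell$.} Let $\Lambda=H_T^*(\mathrm{pt};\Q)$, graded by polynomial degree. Since $Y$ has no odd cohomology, $H_T^*(Y;\Q)$ is a free $\Lambda$-module with generators of degree at most $\ell$. By \cite[Theorem 1.2.2]{GKM}, it is the module of tuples $(f_\pi)\in\bigoplus_W\Lambda$ such that
\[ f_\pi\equiv f_{\pi s_\alpha}\pmod{\pi\alpha}\qquad\text{for all }\pi\in W,\ \alpha\in E. \]
For such a tuple define
\[ I(f)=\sum_{\pi\in W}\frac{f_\pi}{\pi(e)}. \]

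We claim that $I(f)$ is a polynomial. Its poles are at most simple and lie along root hyperplanes. The terms with a pole along $\beta=0$ come in pairs indexed by $\pi$ and $s_\beta\pi=\pi s_\alpha$, with $\alpha\in E$. Write $\pi(e)=\beta e'$, so that $s_\beta\pi(e)=-\beta s_\beta(e')$. Both $s_\beta(e')\equiv e'$ and $f_{s_\beta\pi}\equiv f_\pi$ hold modulo $\beta$. So the two poles cancel.

Thus $I$ is a $\Lambda$-linear map to $\Lambda$ that lowers degrees by $d$. It is nonzero, since it takes the value $1$ on the tuple with entry $e$ at the identity and $0$ elsewhere. If $d>\ell$ it would vanish on all the generators. Hence $d=\ell$, and $\rho$ is finite and surjective of some degree $m$.

\emph{The equality $m=1$.} Equivariant multiplicity is multiplied by the degree under such a map. So the equivariant multiplicity of $Y$ at $\pi B$ is $m/\pi(e)$, and the localization formula reads
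\[ \int_Yf=m\,I(f), \]
up to one overall sign that depends on conventions \cite[Section 4]{B}.

By (3), the Serre spectral sequence for $H_T^*(Y;\Z)$ degenerates. So $H_T^*(Y;\Z)\to H^*(Y;\Z)$ is onto. Lift the class in $H^{2\ell}(Y;\Z)$ of a smooth point to an integral equivariant class $f$. Then $I(f)=\pm1/m$. On the other hand $I(f)\prod_{\beta>0}\beta$ is a polynomial with integer coefficients, and $\prod_{\beta>0}\beta$ is primitive by Gauss's lemma. Therefore $m=1$.

A finite birational map onto an affine space is an isomorphism, so $\Gamma$ is smooth. The singular locus of $X_w$ is closed and $B$-stable, and it misses the base point. It is therefore empty.
\end{proof}

\subsection{Combinatorial Description in Type $A$}

For a permutation $w\in S_n$ define
\[ h_w(j)=\max\bigl(\{j\}\cup\{i>j:\ (j\ i)\leq w\text{ in the Bruhat order}\}\bigr). \]

\begin{theorem}
The varieties $Y_w(g)$ are paved for all $g\in GL_n(\C)$ if and only if $w$ avoids the patterns $3412$ and $4231$. In that case $Y_w(g)$ has the Betti numbers of the Hessenberg variety
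\[ \{V_\bullet:\ gV_j\subseteq V_{h_w(j)}\text{ for all }j\}. \]
\end{theorem}

\begin{proof}
The two patterns characterize smoothness of $X_w$ \cite{LS}, and all centralizers of semisimple elements of $GL_n$ are Levi subgroups. So the first claim follows from Theorems \ref{paving} and \ref{converse}.

The tangent space of a smooth Schubert variety at the base point is spanned by its $T$-stable curves, which correspond to the transpositions below $w$. So $H_w$ has Hessenberg function $h_w$. The matrices $S+N$ and $g$ have the same Jordan type. The Betti numbers of a Hessenberg variety in type $A$ depend on the operator only through its Jordan type \cite{T1,T2}, so Theorem \ref{paving} gives the second claim.
\end{proof}

The Betti numbers of $Y_w(g)$ can therefore be read from Tymoczko's fillings of the Young diagrams of $g$, using the function $h_w$. For example, every Coxeter element $w$ has $h_w(j)=\min(j+1,n)$. For regular unipotent $g$, each of the corresponding Lusztig varieties has $\binom{n-1}{k}$ cells of dimension $k$, as the Peterson variety does.

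\section{Appendix: List of Symbols}

\begin{center}
\begin{tabular}{ll}
$\Hess(X,H)$, $Y_w(g)$, $X_w$ & Hessenberg, Lusztig and Schubert varieties\\
$z$, $\Phi_z$, $M$ & a semisimple element, its roots, its connected centralizer\\
$\partial$ & pushforward from $A\cap A'$ to $A$ and $A'$\\
$H_w$ & tangent space of $\overline{BwB}$ at the identity\\
$D_\pi$, $r_\pi$ & base and fiber dimension on a parabolic orbit\\
$Y'$, $Y_0$, $Y_\pm$ & the orthogonal example and its components\\
$w_J$, $H_J$ & the conditions that give no paving\\
$h_w$ & Hessenberg function of a permutation
\end{tabular}
\end{center}

\end{document}
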